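# Sharp conditions for the fluid limit of interacting queues in dynamic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ single-server queues connected by a random graph that is redrawn at rate $\mu_n$, where each task joins the shortest queue in the neighborhood of its point of arrival. Goldsztajn, Borst and van Leeuwaarden derived a fluid limit that depends on the graph only through its limiting outdegree distribution, assuming that the maximum indegree is $o(\mu_n)$. We show that this limit holds if and only if the removal of any $O(n/\mu_n)$ servers leaves the limiting outdegree distribution unchanged. The condition is always sufficient. It is necessary except when almost all outdegrees diverge and $\mu_n$ does not, in which case the answer can depend on how ties are broken. The same criterion governs the steady state. We also prove that the fluid equations are well posed for every outdegree distribution, and we identify the limit for all sparse graphs with $\mu_n\to\infty$, whether or not the condition holds.

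## 1 Introduction

Goldsztajn, Borst and van Leeuwaarden [1] introduced a load balancing model in which $n$ servers are connected by a random graph that is repeatedly resampled. A task that appears at a server is sent to the shortest queue among that server and its out-neighbors. The quantity of interest is the occupancy process, where $q_n(t,i)$ is the fraction of servers with at least $i$ tasks at time $t$.

The main theorem of [1] says that the subsequential limits of $q_n$ solve the differential equations of a supermarket model with a random number of choices. Its hypothesis, called pseudo-separation, is verified there when the maximum indegree is of smaller order than the resampling rate $\mu_n$. This leaves three questions.

- Which condition is really needed? Simulations in [1, Appendix A] suggest that some condition on the graph is; see also [1, Remark 4].
- What is the limit when that condition fails?
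- Is the solution of the equations unique? This was known for outdegree distributions with finite mean or with all their mass at infinity [1, Remark 6].

### 1.1 Overview of the main results

A graph is used for about $n/\mu_n$ tasks, so only that many servers can receive a task before it is replaced. We call the system *bottleneck-free* if no set of this order of size matters for the outdegree distribution.

Theorem 1 states that the fluid limit holds if and only if the system is bottleneck-free, with one exceptional regime described below. It also gives uniqueness for every outdegree distribution, so the whole sequence $q_n$ converges. In particular, $\mu_n\to\infty$ is enough for graphs with uniformly integrable indegrees, however large the maximum degree, and for regular graphs of any degree. Theorem 4 gives the same criterion in steady state.

Theorems 2 and 3 describe what happens when there are bottlenecks. A set of $o(n/\mu_n)$ hubs behaves as if it had been deleted. For the double-star simulated in [1], the limit is therefore that of independent queues whenever $1\ll\mu_n\ll n$. Hubs with indegree of order $\mu_n$ produce new differential equations, which we identify for all graphs with tight outdegrees.

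For sufficiency, we do not try to show that most neighborhoods are undisturbed between resampling times, which is false for dense graphs. We instead find a subgraph with small indegrees that retains $\min\{d,k\}$ out-edges at most nodes of outdegree $d$. This subgraph bounds the dispatching probabilities from above, and a matching lower bound holds for every graph. For necessity, we show that a bottleneck makes this lower bound strict. Bounded resampling rates are excluded by comparing tails of queue lengths.

The exceptional regime is that in which almost all outdegrees diverge and the resampling rate does not. It includes the static complete graph, where the fluid limit holds without the condition. We give no criterion in this regime, and Appendix A.4 shows that the answer there can depend on the tie-breaking rule.

### 1.2 Related work

The supermarket fluid limit is due to Vvedenskaya, Dobrushin and Karpelevich [2] and Mitzenmacher [3]. Bhamidi, Budhiraja and Dewaskar [4] treat a diverging number of choices and prove uniqueness in that case. Static graphs with diverging degrees are studied in [5, 6, 7], and static sparse graphs, for general particle systems, in [8]. Santos, Kar, Moura and Xavier [9] obtain a mean-field limit for particles on a regular graph that is relabeled after every interaction.

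The closest work is [1]. We take from it the martingale embedded at the resampling times, the computation at the boundary in Lemma 1, and the interchange of limits. The saturation of hubs in static networks was proved in [10]. Geometric lower bounds for static sparse networks appear in [11], and Proposition 5 rests on a similar idea.

Monotone couplings for allocation on graphs are known; see [7, 12]. That monotone conservative maps do not expand $\ell_1$ distances is the Crandall–Tartar lemma [13]. Our uniqueness proof adapts the $\ell_1$ contraction of monotone schemes for conservation laws [14].

### 1.3 Some basic notation

We write $\Rightarrow$ for weak convergence and $\|\cdot\|_1$ for the $\ell_1$ norm. Processes converge uniformly on compact time intervals, and occupancy processes do so in $\ell_1$. Occupancy states lie in
$$Q=\{q\in\ell_1: 1=q(0)\ge q(1)\ge\dots\ge0\}.$$
The set $\mathbb N$ contains zero, and $\mathrm{Poi}(x)$ is a Poisson variable with mean $x$.

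### 1.4 Organization of the paper

Section 2 defines the model and Section 3 states the limit theorems. Section 4 studies the differential equations and Section 5 the steady state. The limit theorems are proved in Section 6. Appendix A contains examples.

## 2 Model description

Tasks arrive at the jump times $\tau_1<\tau_2<\dots$ of a Poisson process $\mathcal N_n$ of rate $\lambda_n$. Task $j$ appears at a uniformly random server $u_j\in V_n=\{1,\dots,n\}$. Each server has a unit-rate Poisson process of potential departures, each of which removes a task if the server is busy. The queue length of $u$ is $X_n(t,u)$.

The resampling times are $0=\sigma_0<\sigma_1<\dots$, and *period* $m$ is $(\sigma_m,\sigma_{m+1}]$. The graphs $G^m$ used in the periods are independent copies of a simple directed graph $G_n$ on $V_n$ whose law is invariant under permutations. Let $N(u)$ be the set of out-neighbors of $u$, and put $d(u)=|N(u)|$ and $N[u]=N(u)\cup\{u\}$. Task $j$ joins a shortest queue in $N[u_j]$. Ties are broken by any rule that uses only the past and independent randomization.

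The arrival and resampling times together form the *timing*. The timing, graphs, locations $u_j$ and potential departures are mutually independent. The initial state may depend on $G^0$, and this pair is independent of everything else.

We consider two resampling schemes, each with a parameter $s_n$ that measures how many tasks share a graph.

- **Renewal scheme.** The lengths of the periods are independent copies of $\xi/\mu_n$, independent of the arrivals, where $\xi>0$ has a fixed law with unit mean. Here $s_n=n/\mu_n$.
- **Counting scheme.** The graph is resampled right after every $(\kappa_n+1)$-th arrival. Here $s_n=\kappa_n$.

In both schemes, the numbers $A_m$ of tasks in the periods are independent copies of a variable $A$. Let $K_j$ be the number of tasks that precede task $j$ in its period. Its typical value is described by the variable $K_n^*$ with law
$$P(K_n^*=l)=P(A>l)/E[A],\qquad l\in\mathbb N.$$

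## 3 Fluid limit

Let $D_n$ be the outdegree of a uniformly random node of $G_n$, and let $p_n(d)=P(D_n=d)$. We assume throughout that
$$\lambda_n/n\to\lambda\in(0,\infty)\qquad\text{and}\qquad p_n(d)\to p(d)\quad\text{for all } d\in\mathbb N.$$
Put $p(\infty)=1-\sum_d p(d)$, $\varphi(x)=\sum_d p(d)x^d$ and $h(x)=x\varphi(x)$.

A *routing function* is a sequence of measurable maps $a_i:Q\to[0,1]$ with $a_0=1$ and $a_i(q)\le q(i)$. Its *trajectories* are the maps $q:[0,\infty)\to Q$ with absolutely continuous coordinates such that, almost everywhere,
$$\dot q(i)=\lambda[a_{i-1}(q)-a_i(q)]-[q(i)-q(i+1)],\qquad i\ge1. \tag{1}$$
The *fluid trajectories* of [1] are those of the routing function
$$a_i(q)=h(q(i))+\Big[p(\infty)-\frac{1-q(i+1)}{\lambda}\Big]^+\mathbf 1_{\{q(i)=1\}},\qquad i\ge 1. \tag{2}$$

**Definition 1.** A node $u$ is *$k$-dependent* on $S\subset V_n$ if $N(u)\cap S\ne\emptyset$ and $|N(u)\setminus S|\le k$. Let
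$$\psi_n(k,s)=\frac1n\,E\Big[\max_{|S|\le s}\#\{u: u\text{ is $k$-dependent on } S \text{ in } G_n\}\Big].$$
The system is *bottleneck-free* if
$$\lim_{n\to\infty}\psi_n(k,Cs_n)=0\qquad\text{for all } k\in\mathbb N\text{ and } C>0. \tag{3}$$

If $p(\infty)=0$, then (3) says that the largest number of nodes with an out-neighbor in a set of $Cs_n$ servers has mean $o(n)$. Since $\psi_n(k,s)\le\psi_n(0,n)=1-p_n(0)$, condition (3) is automatic if $p(0)=1$ and otherwise implies $s_n=o(n)$.

**Theorem 1.** *For every $q_0\in Q$ there is a unique fluid trajectory starting at $q_0$. The following hold for every tie-breaking rule.*

*(a) Suppose that (3) holds and that $q_n(0)\Rightarrow q_0$ in $\ell_1$, where $q_0$ may be random. Then $q_n$ converges weakly to the fluid trajectory starting at $q_0$.*

*(b) Suppose that (3) fails, and that $p(\infty)<1$ or $s_n=o(n)$. Then there is a deterministic $q_0$ for which the conclusion of (a) fails whenever $q_n(0)\Rightarrow q_0$. One may take $q_0$ to be the empty state if $p(\infty)=0$, or if the scheme is renewal with $\xi$ unbounded.*

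Part (a) extends to general resampling times; see Proposition 3 and Remark 1, which recovers the theorem of [1].

The next result says that a small set of hubs is useless.

**Theorem 2.** *Suppose that $s_n=o(n)$, and let $H\subset V_n$ be a function of $G_n$ with $E|H|=o(s_n)$. Let $\tilde G_n$ be obtained by deleting all edges that end in $H$. If $\tilde G_n$ satisfies (3) and its outdegree probabilities converge to $\tilde p$, then the conclusion of Theorem 1(a) holds with $p$ replaced by $\tilde p$.*

Finally, we drop all conditions on the indegrees. Given $q\in Q$, draw $G_n$ and give the servers independent queue lengths $Y(u)$ with $P(Y(u)\ge i)=q(i)$. Dispatch $K_n^*+1$ tasks from independent uniform locations, with uniform tie-breaking and no departures. Let $a_i^n(q)$ be the probability that the last task joins a server with at least $i$ tasks.

**Theorem 3.** *Suppose that $p(\infty)=0$, that $s_n=o(n)$ and that ties are broken uniformly at random. Every subsequence has a further subsequence along which $a^n$ converges pointwise. Any such limit $a$ is a continuous routing function with a unique trajectory from each initial condition. Along that subsequence, $q_n(0)\Rightarrow q_0$ implies that $q_n$ converges weakly to the trajectory of $a$ starting at $q_0$.*

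Appendix A.3 computes $a$ explicitly in a case where it differs from (2).

## 4 Properties of fluid trajectories

Call $(q,b)$ an *admissible pair* if $q:[0,\infty)\to Q$ has absolutely continuous coordinates, $b$ is measurable with $b(t,0)=1$ and $0\le b(t,i)\le q(t,i)$, and (1) holds with $b(i)$ in place of $a_i(q)$. The coordinates of $q$ are then Lipschitz, and summing the equations gives
$$\sum_{j=1}^i\dot q(j)=\lambda-\lambda b(i)-q(1)+q(i+1). \tag{4}$$
Thus $q$ determines $b$ almost everywhere. Integrating and letting $i\to\infty$, we obtain by dominated convergence
$$\|q(t)\|_1=\|q(0)\|_1+\lambda t-\int_0^tq(s,1)\,ds. \tag{5}$$
By Dini's theorem, the tails $\sum_{i>m}q(t,i)$ vanish uniformly on compact intervals as $m\to\infty$. In particular, $q$ is continuous in $\ell_1$.

**Lemma 1.** *Let $(q,b)$ be admissible. Suppose that, for all $i\ge1$ and almost all times, $b(i)\ge h(q(i))$, with equality if $q(i)<1$. Then $q$ is a fluid trajectory.*

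*Proof.* At almost every time at which $q(i)=1$, we have $q(j)=1$ and $\dot q(j)=0$ for all $j\le i$. Then (4) gives
$$b(i)=h(1)+\Big[p(\infty)-\frac{1-q(i+1)}{\lambda}\Big].$$
The bracket is nonnegative because $b(i)\ge h(1)$. Hence $b(i)$ is given by (2). ∎

### 4.1 Uniqueness

Write $\delta_i=a_{i-1}-a_i$. A routing function is *dissipative* if for all $x,y\in Q$ there are $\epsilon_i\in[-1,1]$ with $\epsilon_i[x(i)-y(i)]=|x(i)-y(i)|$ and
$$\sum_{i=1}^m\epsilon_i[\delta_i(x)-\delta_i(y)]\le x(m)+y(m)\qquad\text{for all } m\ge1. \tag{6}$$

**Lemma 2.** *The routing function (2) is dissipative.*

*Proof.* Let $c_i=a_i(x)-a_i(y)$. Take $\epsilon_i$ to be the sign of $x(i)-y(i)$ if this is nonzero, and the sign of $c_i$ otherwise. If $x(i)<y(i)$, then $a_i(x)=h(x(i))\le h(y(i))\le a_i(y)$, and symmetrically. Thus $\epsilon_ic_i=|c_i|$ in all cases. The sum in (6) is therefore at most $\sum_{i=1}^m(|c_{i-1}|-|c_i|)=-|c_m|\le0$. ∎

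**Proposition 1.** *Any two trajectories $x,y$ of a dissipative routing function satisfy*
$$\|x(t)-y(t)\|_1+\int_0^t|x(s,1)-y(s,1)|\,ds\le\|x(0)-y(0)\|_1 .$$

*Proof.* Let $z=x-y$. Since $\dot z(i)=0$ almost everywhere on $\{z(i)=0\}$, the derivative of $|z(i)|$ is $\epsilon_i\dot z(i)$ almost everywhere. By (1) and (6),
$$\frac{d}{dt}\sum_{i=1}^m|z(i)|\le\lambda[x(m)+y(m)]-|z(1)|+|z(m+1)|.$$
Integrate and let $m\to\infty$. ∎

### 4.2 Global attractivity

**Proposition 2.** *Let $\lambda<1$ and let $a$ be dissipative. Suppose that, on $\{q(1)<1\}$, each $a_i$ is a continuous function of $q(1),\dots,q(i)$ alone. Then the recursion*
$$q^*(0)=1,\qquad q^*(i+1)=\lambda a_i(q^*)$$
*defines an equilibrium in $Q$, and every trajectory converges to it coordinatewise.*

*Proof.* We have $q^*(1)=\lambda$ and $q^*(i+1)\le\lambda q^*(i)$. So $q^*\in Q$, and it solves (1) by substitution.

Let $q$ be a trajectory. By Proposition 1, the Lipschitz function $|q(t,1)-\lambda|$ is integrable, so it tends to zero. Suppose that $q(t,j)\to q^*(j)$ for all $j\le i$. Then $\lambda a_i(q(t))\to q^*(i+1)$. Integrating (4) over $[t,t+\varepsilon]$ shows that the average of $q(\cdot,i+1)$ over this interval tends to $q^*(i+1)$, for every $\varepsilon>0$. As $q(\cdot,i+1)$ is Lipschitz, it converges to $q^*(i+1)$. ∎

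## 5 Equilibrium behavior

In this section the resampling process is Poisson, $\lambda_n<n$ and $\lambda<1$. The tie-breaking rule depends only on the current queue lengths, the current graph and fresh randomization. The queue lengths and the graph then form a Markov chain. For every permutation-invariant graph law, this chain is positive recurrent and its stationary occupancy states $q_n^{\mathrm{st}}$ are tight in $\ell_1$ [1, Proposition 5 and Lemma 3].

For the routing function (2), the equilibrium is given by $q^*(1)=\lambda$ and $q^*(i+1)=\lambda h(q^*(i))$.

**Theorem 4.** *If (3) holds, then $q_n^{\mathrm{st}}\Rightarrow q^*$ in $\ell_1$. The converse holds if $p(\infty)<1$ or $\mu_n\to\infty$. In the settings of Theorems 2 and 3, $q_n^{\mathrm{st}}$ converges to the equilibrium of the corresponding routing function, along the chosen subsequence in the latter case.*

*Proof.* Start the system in stationarity and pass to a subsequence with $q_n^{\mathrm{st}}\Rightarrow q_0$. By the relevant limit theorem, $q_n$ converges to the trajectory $q$ starting at $q_0$, and $q(t)$ has the law of $q_0$ for every $t$. Proposition 2 applies, by Lemma 2 or by Section 6.5. Hence $q_0=q^*$ almost surely.

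Conversely, suppose that $q_n^{\mathrm{st}}\Rightarrow q^*$. By Lemma 3 below, the stationary processes converge to the constant trajectory $q^*$, which has $q^*(1)=\lambda\in(0,1)$. If (3) fails, then $p(0)<1$, and it fails along a subsequence on which either $\mu_n\to\infty$ or $\mu_n$ is bounded. Propositions 4 and 5 below exclude these two cases. ∎

## 6 Proof of the fluid limit

Fix $T>0$. For random quantities, $o(1)$ denotes a term that tends to zero in probability, uniformly over the times and tasks in $[0,T]$.

### 6.1 Stochastic equations

Let $nB_n(t,i)$ be the number of tasks that have joined a server with at least $i$ tasks by time $t$. The next lemma needs no assumption on the graph or the resampling rate.

**Lemma 3.** *Suppose that $q_n(0)\Rightarrow q_0$ in $\ell_1$. Every subsequence has a further subsequence along which $q_n\Rightarrow q$ and $B_n(\cdot,i)\Rightarrow\lambda\int_0^\cdot b(s,i)\,ds$, jointly for all $i$, where $(q,b)$ is almost surely admissible.*

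*Proof.* Compensating the departures and applying Doob's inequality gives
$$q_n(t,i)=q_n(0,i)+B_n(t,i-1)-B_n(t,i)-\int_0^t[q_n(s,i)-q_n(s,i+1)]\,ds+o(1),$$
$$\|q_n(t)\|_1=\|q_n(0)\|_1+\lambda t-\int_0^tq_n(s,1)\,ds+o(1).$$
The increments of $B_n(\cdot,i)$ are bounded by those of $\mathcal N_n/n$. So the processes $B_n(\cdot,i)$, $q_n(\cdot,i)$ and $\|q_n\|_1$ are tight, with Lipschitz limits. Pass to a subsequence along which they converge jointly, and by Skorohod's theorem assume that they converge almost surely. Fatou's lemma gives $q(t)\in Q$.

A task can join a server with at least $i$ tasks only if it appears at such a server. The number of tasks that appear at such servers by time $t$, divided by $n$, equals
$$\frac1n\sum_{\tau_j\le t}q_n(\tau_j^-,i)+o(1), \tag{7}$$
by Doob's inequality conditionally on the timing. Hence $b(i)\le q(i)$, and $(q,b)$ is admissible.

Comparing the equation for $\|q_n\|_1$ with (5) shows that $\|q_n\|_1\to\|q\|_1$ uniformly on $[0,T]$. Finally,
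$$\|q_n-q\|_1\le2\sum_{i\le m}|q_n(i)-q(i)|+\big|\|q_n\|_1-\|q\|_1\big|+2\sum_{i>m}q(i),$$
which gives uniform convergence in $\ell_1$. ∎

### 6.2 Averaging over periods

Let $M$ be the number of periods that start in $[0,T]$. Let $\Delta_n$ be the largest length of the intersection of a period with $[0,T]$.

**Lemma 4.** *Consider either scheme, with $s_n=o(n)$.*

*(a) We have $\Delta_n\Rightarrow0$ and $\max_{m<M}A_m/n\Rightarrow0$. Also, $\sum_{m<M}A_m/n\to\lambda T$ in $L^1$, and $E[M]E[A]/n\to\lambda T$.*

*(b) For any functions $f_n:\mathbb N\to[0,1]$,*
$$\frac1nE\sum_{\tau_j\le T}f_n(K_j)-\lambda T\,E f_n(K_n^*)\to0.$$

*(c) We have $\lim_{L\to\infty}\limsup_nP(K_n^*>Ls_n)=0$. If $\inf_n s_n>0$, then $\liminf_nP(K_n^*\ge Ls_n)>0$ for some $L>0$, and for all $L$ if the scheme is renewal with $\xi$ unbounded.*

*Proof.* The event $\{m<M\}$ is independent of $A_m$, so Wald's identity gives
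$$E\sum_{m<M}\sum_{l<A_m}f_n(l)=E[M]\,E[A]\,Ef_n(K_n^*).$$
We have $E[M]E[A]=\lambda_nT+o(n)$, by the elementary renewal theorem in the renewal scheme and directly in the counting scheme. Taking $f_n=1$ shows that the mean number of tasks of period $M-1$ that arrive after $T$ is $o(n)$. This proves (b). Together with the functional laws of large numbers for Poisson and renewal processes, it also proves (a).

In the counting scheme, $K_n^*$ is uniform on $\{0,\dots,\kappa_n\}$, and (c) holds with $L=1/2$. In the renewal scheme, $K_n^*$ has the law of $\mathrm{Poi}(s_n\zeta\lambda_n/n)$, where $\zeta$ has density $x\mapsto P(\xi>x)$. The first claim of (c) follows from Markov's inequality given $\zeta$. The second holds whenever $P(\lambda\zeta>L)>0$, because $P(\mathrm{Poi}(x)\ge x)$ is bounded below when $x$ is bounded away from zero. ∎

In the rest of this subsection we assume only that $\Delta_n\Rightarrow0$. Then the largest number of tasks that one period has in $[0,T]$, divided by $n$, tends to zero in probability. We may therefore ignore the first period and any fixed number of others.

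Let $\mathcal F_m$ be generated by the whole timing and the history up to $\sigma_m$, which does not include $G^m$. If task $j$ belongs to period $m$, let $P_j$ and $E_j$ denote conditioning on $\mathcal F_m$, and put $\bar q_j=q_n(\sigma_m)$.

**Lemma 5.** *If each indicator $I_j$ is determined by the end of the period of task $j$, then*
$$\frac1n\sum_{\tau_j\le t}(I_j-E_jI_j)=o(1).$$
*If $f$ is a continuous function of finitely many coordinates, then $\frac1n\sum_{\tau_j\le t}f(\bar q_j)\Rightarrow\lambda\int_0^tf(q(s))\,ds$, jointly with the limits in Lemma 3.*

*Proof.* Grouped by periods, the first sum is an $(\mathcal F_m)$-martingale. Given the timing, its variance up to $T$ is at most $\mathcal N_n(T)/n^2$ times the largest number of tasks that a period has in $[0,T]$. This tends to zero in probability, so Doob's inequality applies. An incomplete period contributes $o(1)$. The second claim follows from $\Delta_n\Rightarrow0$, the continuity of $q$, and the convergence of $\mathcal N_n(t)/n$ to $\lambda t$. ∎

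For $m\ge1$ we may write $G^m=\pi(\Gamma)$, where $\Gamma$ has the law of $G_n$ and $\pi$ is an independent uniform permutation. We describe each period in the labels of $\Gamma$. Given $\mathcal F_m$, the queue lengths at $\sigma_m$ are then arranged uniformly at random, independently of $\Gamma$, the task locations and the potential departures.

Let $W$ be a set of $r$ nodes determined by $\Gamma$ and the task locations. We use three facts, all conditional on these data and on $\mathcal F_m$.

- **(P1)** The queue lengths on $W$ at $\sigma_m$ can be coupled with independent variables with tail $q_n(\sigma_m)$ so that the mean number of disagreements is at most $r^2/n$. To see this, sample with replacement and redraw repeated servers.
- **(P2)** These queue lengths are all at least $i$ with probability at most $q_n(\sigma_m,i)^r$.
- **(P3)** The mean number of potential departures in $W$ during the period, up to $T$, is at most $r\Delta_n$.

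Call $W$ *$i$-full* if its servers all have at least $i$ tasks at $\sigma_m$ and have no potential departure during the period, up to $T$. Let $F_j^k$ be the event that $d(u_j)\le k$ and $N[u_j]$ is $i$-full. On this event, task $j$ joins a server with at least $i$ tasks. With $h_k(x)=\sum_{d\le k}p(d)x^{d+1}$, (P1) and (P3) give
$$P_j(F_j^k)\ge h_k(\bar q_j(i))-o(1). \tag{8}$$

### 6.3 Sufficiency

**Lemma 6.** *Let $k,r\ge1$ be integers. Every directed graph on $V_n$ has a spanning subgraph with indegrees at most $r$, and a set $S$ with $|S|\le kn/r$, such that every node $u$ that is not $k$-dependent on $S$ has outdegree $\min\{d(u),k\}$ in the subgraph.*

*Proof.* Take a maximal subgraph with outdegrees at most $k$ and indegrees at most $r$. Let $S$ be its set of nodes of indegree $r$. There are at most $kn$ edges, so $|S|\le kn/r$. Suppose that $u$ has outdegree less than $\min\{d(u),k\}$ in the subgraph. Then $u$ has an unused out-edge, and by maximality all its unused out-edges end in $S$. Thus $u$ is $k$-dependent on $S$. ∎

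**Proposition 3.** *Allow any resampling times that satisfy the independence assumptions of Section 2. Suppose that, for all $T$, $k$ and $C$,*
$$\Delta_n\Rightarrow0\qquad\text{and}\qquad\frac1nE\sum_{\tau_j\le T}\psi_n(k,CK_j)\to0. \tag{9}$$
*Then the conclusion of Theorem 1(a) holds.*

*Proof.* Take a limit $(q,b)$ from Lemma 3 and fix $i\ge1$. By (8) and Lemma 5, $b(i)\ge h_k(q(i))$ almost everywhere for each $k$. Hence $b(i)\ge h(q(i))$.

For the upper bound, fix $k\ge1$ and $\varepsilon>0$ and consider task $j$. Apply Lemma 6 to $\Gamma$ with $r=\lceil\varepsilon n/K_j\rceil$, so that $|S|\le kK_j/\varepsilon$. If $K_j=0$, take $r=n$, in which case the set $S$ of the lemma is empty. Let $N'[u]$ denote closed neighborhoods in the subgraph. Let $R$ be the set of servers that received the $K_j$ earlier tasks of the period.

If task $j$ joins a server with at least $i$ tasks, then all servers in $N'[u_j]$ have at least $i$ tasks when it arrives. So either $N'[u_j]$ meets $R$, or all its servers had at least $i$ tasks at the start of the period. Since $u_j$ is uniform and independent of $\Gamma$ and $R$, the first event has probability at most
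$$K_j(r+1)/n\le\varepsilon+2K_j/n.$$
By (P2) and Lemma 6, the second has probability at most
$$\sum_{d\le k}p_n(d)\,\bar q_j(i)^{d+1}+\bar q_j(i)^{k+1}+\psi_n(k,kK_j/\varepsilon).$$
Lemma 5 and (9) now give
$$b(i)\le h_k(q(i))+q(i)^{k+1}+\varepsilon$$
almost everywhere. Letting $k\to\infty$ and $\varepsilon\to0$, we get $b(i)=h(q(i))$ where $q(i)<1$.

By Lemma 1, $q$ is a fluid trajectory. By Lemma 2 and Proposition 1, it is a continuous function of its initial condition. All subsequential limits therefore have the same law. ∎

**Remark 1.** If all indegrees are at most $d_n^-$, then $\psi_n(k,s)\le sd_n^-/n$. So the second expression in (9) is at most
$$Cd_n^-n^{-2}\,E\sum_{m<M}A_m(A_m-1).$$
Pseudo-separation [1, Definition 1 and Corollary 3] implies that this quantity and $\Delta_n$ vanish. Thus Proposition 3 contains [1, Theorem 1] for every timing that is independent of the other primitives, including the three families in [1, Proposition 1].

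*Proof of Theorem 1(a) and of existence and uniqueness.* If $p(0)=1$, then the mean number of tasks that appear at nodes of positive outdegree is $o(n)$. By (7), every limit has $b(i)=q(i)=h(q(i))$, as required.

Otherwise (3) implies $s_n=o(n)$. For every $L$,
$$E\psi_n(k,CK_n^*)\le\psi_n(k,CLs_n)+P(K_n^*>Ls_n),$$
so Lemma 4 gives (9), and Proposition 3 applies.

Uniqueness is Proposition 1. For existence, apply Proposition 3 to the counting scheme with $\kappa_n=0$ and $q_n(0,i)=\lfloor nq_0(i)\rfloor/n$. ∎

*Proof of Theorem 2.* The upper bound in Proposition 3 uses only a subgraph of $\Gamma$. It therefore holds with $\tilde p$ if we start from the pruned graph.

For the lower bound, define $F_j^k$ in the pruned graph, so that (8) holds with $\tilde p$. On $F_j^k$, task $j$ joins either a server with at least $i$ tasks or a server in $H$ with fewer than $i$ tasks. In one period, a server can receive a task while holding fewer than $i$ at most $i$ times, plus once for each of its potential departures. The mean number of tasks of the second kind in $[0,T]$ is thus at most $E|H|\,(iE[M]+T)$. This is $o(n)$, because $s_nE[M]=O(n)$ by Lemma 4(a). The rest of the proof is unchanged. ∎

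### 6.4 Necessity

**Proposition 4.** *Suppose that $s_n=o(n)$ and that (3) fails. There is a nonempty open interval $J\subset(0,1)$ with the following property: if $q_n$ converges to a deterministic fluid trajectory $q$, then $q(t,1)\notin J$ for all $t$. One may take $J=(0,1)$ if $p(\infty)=0$, or if the scheme is renewal with $\xi$ unbounded.*

*Proof.* Pass to a subsequence with $\psi_n(k,Cs_n)\ge\eta>0$. Then $Cs_n\ge1$, and Lemma 4(c) provides a constant $L$. For the graph $\Gamma$ of a period, let $S$ attain the maximum in Definition 1. Let $U$ be the set of nodes that are $k$-dependent on $S$, and let $U_l$ consist of those with outdegree at most $l$.

Suppose that $q_n\Rightarrow q$ and that $0<q(t,1)<1$ on $[t_1,t_2]$. By Lemma 3, equation (4) and the uniform integrability of $\mathcal N_n(t_2)/n$,
$$E[B_n(t_2,1)-B_n(t_1,1)]\to\lambda\int_{t_1}^{t_2}h(q(t,1))\,dt. \tag{10}$$
By (8) with $i=1$, the events $F_j^l$ alone account for $\lambda\int_{t_1}^{t_2}h_l(q(t,1))\,dt$. We will find other tasks that join busy servers, with mean number at least $cn$ for large $n$, where $c>0$ does not depend on $l$. Letting $l\to\infty$ then contradicts (10).

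By Lemma 4, the mean number of tasks in $(t_1,t_2]$ with $K_j\ge Ls_n$ is of order $n$. Below, $x$ denotes the fraction of busy servers at the start of the period under consideration. It is within $o(1)$ of $q(t,1)$ throughout that period.

*Case 1: $\limsup_nE|U_r|/n>0$ for some $r$.* This always holds if $p(\infty)=0$. Passing to a subsequence and decreasing $\eta$, assume that $E|U_r|\ge\eta n$.

Choose $v(u)\in N(u)\cap S$ for each $u\in U_r$, and partition $U_r$ according to $v(u)$. Call a class large if it has at least $\eta n/(2Cs_n)$ nodes. The other classes contain at most $\eta n/2$ nodes in total.

Let $K_j\ge Ls_n$. With probability at least $\frac\eta2(1-e^{-L\eta/(2C)})$, the node $u_j$ lies in a large class and an earlier task of the period appeared in the same class. Let $u'$ be the location of the first such task. Put $v=v(u_j)=v(u')$ and $W=N[u_j]\cup N[u']$, so that $|W|\le2r+1$.

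By (P1) and (P3), with conditional probability at least $(1-x)x^{2r}-o(1)$, the server $v$ is the only idle server of $W$ at the start of the period and $W$ has no potential departure. In that event $v$ is busy after the earlier task is dispatched, so task $j$ joins a busy server. The event is disjoint from $F_j^l$ because $v$ starts idle. This gives the contradiction, with $J=(0,1)$.

*Case 2: $E|U_l|/n\to0$ for every $l$.* Consider a period inside $(t_1,t_2]$ with $A_m\ge Ls_n$. For each of its tasks, the event that $u_j\in U\setminus U_l$ and $N[u_j]\setminus S$ is $1$-full has conditional probability at least $\eta x^{k+1}-o(1)$. This event is disjoint from $F_j^l$. On it, the task joins either a busy server or an idle server in $S$.

The number of tasks of the period that join idle servers in $S$ is at most the number of initially idle servers in $S$ plus the number of potential departures in $S$. Its conditional mean is therefore at most $Cs_n(1-x+\Delta_n)$. So the conditional mean number of additional tasks that join busy servers is at least
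$$A_m\Big[\eta x^{k+1}-\frac CL(1-x)-o(1)\Big].$$
These periods contain a mean number of tasks of order $n$. We obtain the contradiction whenever $q(t,1)$ stays on $[t_1,t_2]$ in the interval
$$J=\{x\in(0,1):L\eta x^{k+1}>C(1-x)\}.$$
If $\xi$ is unbounded, then $L$ is arbitrary and these intervals exhaust $(0,1)$. ∎

**Proposition 5.** *Suppose that $\inf_ns_n/n>0$, $p(0)<1$ and $p(\infty)<1$. Then $q_n$ does not converge to the fluid trajectory that starts empty. If the resampling process is Poisson and $\lambda<1$, then it does not converge to the constant trajectory $q^*$ either.*

*Proof.* Choose $T$ with $\lambda T<1$ so small that $P(\sigma_1>T)$ is bounded away from zero in the renewal scheme, or tends to one in the counting scheme. Suppose that $q_n$ converges to a deterministic trajectory $q$. Then it still does so conditionally on $\{\sigma_1>T\}$, and on this event the graph is static. Let $d_0=\min\{d:p(d)>0\}$, which is finite, and let $\beta_i$ be the limit of $B_n(T,i)$.

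Suppose that a node $u$ has outdegree $d_0$, that $N[u]$ has no potential departure in $[0,T]$, and that more than $(d_0+1)i$ tasks appear at $u$. Then one of these tasks joins a server with at least $i$ tasks. Taking conditional expectations and limits, we get
$$\beta_i\ge p(d_0)\,e^{-(d_0+1)T}\,P\big(\mathrm{Poi}(\lambda T)>(d_0+1)i\big). \tag{11}$$

Let $q$ start empty. Then (1) gives $q(t,1)\le\lambda t$ and $q(t,i+1)\le\lambda\int_0^th(q(s,i))\,ds$ on $[0,T]$. Also, $\beta_i=\lambda\int_0^Th(q(s,i))\,ds$ for $i\ge1$.

- If $d_0\ge1$, then $h(x)\le x^2$, and induction gives $\beta_i\le(\lambda T)^{2^i}$. This contradicts (11), whose right-hand side is $e^{-O(i\log i)}$.
- If $d_0=0$, then $h(x)\le\theta x$ on $[0,\lambda T]$, where $\theta=\varphi(\lambda T)<1$. Induction gives $\beta_i\le\theta^i(\lambda T)^{i+1}/(i+1)!$. But (11) is at least a positive constant times $(\lambda T)^{i+1}/(i+1)!$, which is a contradiction for large $i$.

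Now let the resampling be Poisson and $q\equiv q^*$. If $d_0\ge1$, then $\beta_i=Tq^*(i+1)\le T\lambda^{2^i}$, which again contradicts (11).

If $d_0=0$, we use that $P(\sigma_1>T)$ is bounded away from zero for every $T$. On $\{\sigma_1>T\}$, each server of outdegree zero dominates an initially empty $M/M/1$ queue with arrival rate $\lambda_n/n$. Letting $n\to\infty$ and then $T\to\infty$ gives $q^*(i)\ge p(0)\lambda^i$. This contradicts $q^*(i)\le\lambda^i\varphi(\lambda)^{i-1}$ for large $i$, since $\varphi(\lambda)<1$. ∎

*Proof of Theorem 1(b).* Since (3) fails, $p(0)<1$. Moreover, (3) fails along a subsequence on which either $s_n=o(n)$ or $\inf s_n/n>0$. In the second case $p(\infty)<1$ by hypothesis, and Proposition 5 applies. In the first case, take $q_0(1)\in J$ in Proposition 4. If $J=(0,1)$, the empty state also works, because its trajectory has $0<q(t,1)<1$ for small $t>0$. ∎

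### 6.5 Arbitrary sparse graphs

*Proof of Theorem 3.* We realize uniform tie-breaking by giving each task an independent uniform priority order on the servers.

*Step 1: events do not expand distances.* Fix a task, with its neighborhood and priority order, and let $X\le Y$ be two vectors of queue lengths. Suppose that the task joins $v$ in $X$ and $w\ne v$ in $Y$. If $X(v)=Y(v)$, then
$$Y(w)\ge X(w)\ge X(v)=Y(v)\ge Y(w).$$
Both servers would then be minimizers in both vectors, contradicting the common priority order. Hence $X(v)<Y(v)$, and dispatching preserves the order.

Dispatching also adds exactly one to the sum of the coordinates. Comparing the images of $X\wedge Y$ and $X\vee Y$ shows that it does not expand $\ell_1$ distances. Potential departures are also monotone and nonexpanding.

Fix $i\ge1$ and put $\Psi(X)=\sum_u(X(u)-i)^+$. Deleting one task or one potential departure from a sequence of events changes the final value of $\Psi$ by at most one.

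Without departures, the number of tasks that join servers with at least $i$ tasks equals the increment of $\Psi$. It depends on the initial queue lengths only through their truncations at $i$. It changes by at most one when an initial queue length is raised by one, since the initial and final values of $\Psi$ each rise by zero or one.

*Step 2: the functions $a^n$.* In the experiment that defines $a^n$, let $\Phi_n(q,l)$ be the mean number of the first $l$ tasks that join servers with at least $i$ tasks. Then
$$E\Phi_n(q,A)=E[A]\,a_i^n(q).$$
Deleting the tasks that appear at nodes of outdegree above $k$ changes $\Phi_n(q,l)$ by at most $lP(D_n>k)$. The remaining tasks see at most $(k+1)l$ servers. Coupling the initial queue lengths by quantiles and using Step 1 gives
$$|a_i^n(x)-a_i^n(y)|\le2P(D_n>k)+(k+1)\sum_{j\le i}|x(j)-y(j)|.$$
Since $p(\infty)=0$, the $D_n$ are tight. So the $a_i^n$ are equicontinuous functions of the first $i$ coordinates. The Arzelà–Ascoli theorem gives convergent subsequences, and pointwise convergence is uniform for each $i$.

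Let $a$ be a limit. Considering the server where the last task appears gives $a_i^n(q)\le q(i)+E\min\{K_n^*/n,1\}$. By Lemma 4(c), $a_i(q)\le q(i)$.

Put $\delta_i^n=a_{i-1}^n-a_i^n\ge0$ and $\theta_n=E[A]/n$. After $A$ tasks, the mean occupancy state in the experiment is $q+\theta_n\delta^n(q)$. Under the quantile coupling, the mean $\ell_1$ distance between the initial vectors for $x$ and $y$ is $n\|x-y\|_1$. So Step 1 gives
$$\|x-y+\theta_n[\delta^n(x)-\delta^n(y)]\|_1\le\|x-y\|_1.$$
With $\epsilon_i$ the sign of $x(i)-y(i)$, it follows that $\sum_i\epsilon_i[\delta_i^n(x)-\delta_i^n(y)]\le0$. The terms with $i>m$ have absolute sum at most $a_m^n(x)+a_m^n(y)$. Letting $n\to\infty$ gives (6). Thus $a$ is dissipative, and Proposition 1 gives uniqueness.

*Step 3: one period.* Condition on $\mathcal F_m$ for a period $m\ge1$ contained in $[0,T]$. Let $Z$ be the number of its tasks that join servers with at least $i$ tasks. Let $X'$ and $X''$ be the states at the end of the period with and without its arrivals, using the same potential departures. Let $D'$ and $D''$ count the departures from servers with more than $i$ tasks in these two systems. Then
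$$Z=\Psi(X')-\Psi(X'')+D'-D''.$$
The two systems differ at no more than $A_m$ servers at any time, so the mean of $|D'-D''|$ is at most $A_m\Delta_n$.

We now modify $\Psi(X')-\Psi(X'')$ in four stages, bounding the mean change by Step 1.

1. Delete the tasks that appear at nodes of outdegree above $k$. This costs at most $A_mP(D_n>k)$. The difference now depends only on the union $W$ of the remaining neighborhoods, and $|W|\le(k+1)A_m$.
2. Delete the potential departures. By (P3), this costs at most $2(k+1)A_m\Delta_n$.
3. Replace the initial queue lengths on $W$ by independent ones. By (P1), this costs at most $i(k+1)^2A_m^2/n$.
4. Give the other servers independent queue lengths too, and restore the deleted tasks. This costs at most $A_mP(D_n>k)$.

The resulting variable has mean $\Phi_n(q_n(\sigma_m),A_m)$. Hence
$$\big|E[Z\mid\mathcal F_m]-\Phi_n(q_n(\sigma_m),A_m)\big|\le A_m\big[2P(D_n>k)+o(1)\big].$$
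Since $k$ is arbitrary, Lemma 5 gives
$$B_n(t,i)=\frac1n\sum_{\sigma_m\le t}\Phi_n(q_n(\sigma_m),A_m)+o(1). \tag{12}$$

*Step 4: averaging over the sizes of the periods.* Put
$$Y_m=\Phi_n(q_n(\sigma_m),A_m)-A_m\,a_i^n(q_n(\sigma_m)).$$
We now condition only on the history up to $\sigma_m$, and not on the future timing. Then $A_m$ is independent of the conditioning, so $Y_m$ has conditional mean zero. Also, $|Y_m|\le A_m$.

Split $Y_m$ according to whether $A_m\le\varepsilon n$, and center both parts. Summed over $m<M$, the first parts form a martingale with variance at most $\varepsilon nE[M]E[A]=O(\varepsilon n^2)$. The second parts have mean absolute sum at most $2E\sum_{m<M}A_m\mathbf 1_{\{A_m>\varepsilon n\}}$, which is $o(n)$ by Lemma 4(a). As $\varepsilon$ is arbitrary, $\frac1n\sum_{\sigma_m\le t}Y_m=o(1)$.

Combining this with (12) gives
$$B_n(t,i)=\frac1n\sum_{\tau_j\le t}a_i^n(\bar q_j)+o(1).$$
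By Step 2 and Lemma 5, every limit in Lemma 3 has $b(i)=a_i(q)$. So it is a trajectory of $a$. This proves existence, and Proposition 1 gives convergence along the subsequence. ∎

## Appendix A Examples

We use the renewal scheme, and label each graph uniformly at random.

### A.1 Graphs for which $\mu_n\to\infty$ suffices

Let $D_n^-$ be the indegree of a uniformly random node. For every $L$,
$$\psi_n(k,Cs_n)\le E\big[D_n^-\mathbf 1_{\{D_n^->L\}}\big]+LC/\mu_n .$$
If the indegrees are uniformly integrable and $p(0)<1$, the fluid limit therefore holds for all initial conditions if and only if $\mu_n\to\infty$. This covers every undirected graph with $p(\infty)=0$ and $E[D_n]\to\sum_d dp(d)<\infty$, including power-law graphs.

Suppose instead that all indegrees and outdegrees equal $d_n$. If $d_n\le2k$, then at most $2k|S|$ nodes are $k$-dependent on $S$. If $d_n>2k$, then each such node has at least $d_n/2$ out-neighbors in $S$, so there are at most $2|S|$ of them. Thus $\mu_n\to\infty$ implies (3), however fast $d_n$ grows.

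### A.2 The double-star

Here two centers are adjacent to all other nodes, so $p(2)=1$. Every leaf is $1$-dependent on a single center. By Theorem 1, the fluid limit of [1] holds if and only if $\mu_n/n\to\infty$.

If $1\ll\mu_n\ll n$, then Theorem 2 applies with $H$ the pair of centers and $\tilde p(0)=1$. The limit is that of independent $M/M/1$ queues. This includes the rate $\mu_n=\log n$ simulated in [1, Appendix A].

### A.3 Stars in the critical window

Take disjoint undirected stars with $r_n$ leaves each, where $1\ll r_n\ll n$, and leave any remaining nodes isolated. Let the resampling be Poisson with $\mu_n\to\infty$ and $r_n/\mu_n\to\gamma$, and break ties uniformly.

If $\gamma=0$, then Theorem 1 gives $a_i(q)=q(i)^2$. If $\gamma=\infty$, then Theorem 2 gives $a_i(q)=q(i)$.

Let $0<\gamma<\infty$ and consider the experiment that defines $a^n$. The number of earlier tasks in the star of the last task is geometric, with mean tending to $\lambda\gamma$. With probability tending to one, these tasks and the last one appear at distinct leaves. Each earlier task then joins a center of length $i$ with probability $[q(i)+q(i+1)]/2$.

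In the limit, the center is thus a pure birth chain with initial tail $q$ and rates $\rho_i=\lambda\gamma[q(i)+q(i+1)]/2$, observed at an independent unit exponential time. Its tail $\Pi$ satisfies $\Pi_i-q(i)=\rho_{i-1}(\Pi_{i-1}-\Pi_i)$. So Theorem 3 holds with
$$a_i(q)=q(i)\,\Pi_i,\qquad \Pi_0=1,\qquad \Pi_i=\frac{q(i)+\rho_{i-1}\Pi_{i-1}}{1+\rho_{i-1}} .$$
This family interpolates between the two extreme cases.

### A.4 The exceptional regime

Take two cliques $V'$ and $V''$ of size $n/2$, with all edges from $V'$ to $V''$. Let $\mu_n\to0$ and $1/2<\lambda<1$, and start empty. Here $p(\infty)=1$, and the fluid trajectory has $q(t,1)=\lambda(1-e^{-t})$ and $q(t,2)=0$.

Suppose that ties are resolved in favor of the task's own clique. Until one clique is entirely busy, the two behave as independent $M/M/\infty$ queues with arrival rate $\lambda_n/2$. Since $\lambda<1$, neither fills on $[0,T]$ with probability tending to one. The fluid limit therefore holds.

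Suppose instead that ties are resolved in favor of $V''$, and that the fluid limit holds. Then only $o(n)$ tasks join busy servers in $[0,T]$. Tasks appearing in $V''$ cannot leave it, so $V''$ has an idle server for all but $o(1)$ time. It therefore receives $\lambda nT-o(n)$ tasks. But it serves at most $nT/2+o(n)$ and holds at most $n/2+o(n)$, which is impossible for large $T$.

Hence, in this regime, the graph law and the resampling rate do not determine whether the fluid limit holds from the empty state.

## References

[1] D. Goldsztajn, S. C. Borst and J. S. H. van Leeuwaarden. Fluid limits for interacting queues in sparse dynamic graphs. arXiv:2305.13054. Numbering refers to the version of October 2025.

[2] N. D. Vvedenskaya, R. L. Dobrushin and F. I. Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. *Problems of Information Transmission* 32, 1996.

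[3] M. Mitzenmacher. The power of two choices in randomized load balancing. *IEEE Transactions on Parallel and Distributed Systems* 12, 2001.

[4] S. Bhamidi, A. Budhiraja and M. Dewaskar. Near equilibrium fluctuations for supermarket models with growing choices. arXiv:2006.03621.

[5] D. Mukherjee, S. C. Borst and J. S. H. van Leeuwaarden. Asymptotically optimal load balancing topologies. *Proceedings of the ACM on Measurement and Analysis of Computing Systems* 2, 2018.

[6] A. Budhiraja, D. Mukherjee and R. Wu. Supermarket model on graphs. *Annals of Applied Probability* 29, 2019.

[7] D. Rutten and D. Mukherjee. Mean-field analysis for load balancing on spatial graphs. arXiv:2301.03493.

[8] A. Ganguly and K. Ramanan. Hydrodynamic limits of non-Markovian interacting particle systems on sparse graphs. arXiv:2205.01587.

[9] A. A. Santos, S. Kar, J. M. F. Moura and J. Xavier. Thermodynamic limit of interacting particle systems over time-varying sparse random networks. arXiv:1702.08447.

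[10] D. Goldsztajn, S. C. Borst and J. S. H. van Leeuwaarden. Server saturation in skewed networks. arXiv:2404.06485.

[11] D. Goldsztajn and A. Ferragut. Geometric lower bounds for the steady-state occupancy of processing networks with limited connectivity. arXiv:2505.08974.

[12] P. Bogdan, T. Sauerwald, A. Stauffer and H. Sun. Balls into bins via local search. arXiv:1207.2125.

[13] M. G. Crandall and L. Tartar. Some relations between nonexpansive and order preserving mappings. *Proceedings of the American Mathematical Society* 78, 1980.

[14] M. G. Crandall and A. Majda. Monotone difference approximations for scalar conservation laws. *Mathematics of Computation* 34, 1980.
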